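\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\newcommand{\ubd}{\overline{\dim}_B}
\newcommand{\lbd}{\underline{\dim}_B}
\DeclareMathOperator{\diam}{diam}

\title{The least dimension of a metric space containing all $n$-point metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
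\maketitle

\begin{abstract}
We study how small a metric space can be if it contains an isometric copy of every metric space with $n$ points. The Fr\'echet embedding gives such a space of dimension $n-1$, and no $\ell_\infty$-space does substantially better, whereas counting parameters only gives the lower bound $(n-1)/2$. We prove that the lower bound is sharp. For fixed $n$, the least number of points needed to accommodate all $n$-point metric spaces with integer distances at most $W$ is of order $W^{(n-1)/2}$. This determines the exponent in the large-weight case of the problem of isometric-universal graphs. We also construct a space of Assouad dimension exactly $(n-1)/2$ containing all $n$-point metric spaces. The Hausdorff dimension, in contrast, can be zero, and we find its exact trade-off with the packing dimension. All the constructions expand a metric into a sum of pseudo-metrics living at different scales, and embed the summands using different orderings of the points.
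\end{abstract}

{\footnotesize
\noindent MSC2020: 51F30, 54E35, 28A80, 05C12.

\noindent Keywords: finite metric spaces, isometric embeddings, universal spaces, isometric-universal graphs, metric cone, Assouad dimension, packing dimension.}

\section{Introduction}

Every metric space with $n$ points embeds isometrically into $\ell_\infty^{n-1}$: following Fr\'echet (\cite{Fre}), send each point to the list of its distances to $n-1$ of the points. How much smaller can a space be and still contain all $n$-point metric spaces?

The question has a long history when the host is $\ell_\infty^m$. Let $m(n)$ be the least admissible $m$. Wolfe proved that $m(n)\leq n-2$ for $n\geq 4$ (\cite{Wol}), and Petrov, Stolyarov and Zatitskiy that $n-m(n)\to\infty$ (\cite{PSZ}). However, $m(n)=n-o(n)$ by a result of Ball (\cite{Bal}). For general hosts, the topological dimension gives no information, since Holszty\'nski found a metric on $\R$, inducing the usual topology, that contains all finite metric spaces (see \cite{Ovc}, and \cite{BDKP} for hosts that are minimal under inclusion). It is therefore natural to measure a host by its covering numbers. The $n$ points have to account for $n(n-1)/2$ independent distances, so the host has dimension at least $(n-1)/2$. To our knowledge, no upper bound better than $m(n)$ was known for the packing, box or Assouad dimension. This leaves a gap of a factor of two.

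The same gap appears in graph theory. Moon showed that about $2^{n/2}$ vertices suffice for a graph to contain all $n$-vertex graphs as induced subgraphs (\cite{Moo}, see \cite{Alo} for the sharp asymptotics). The reason is that each vertex needs to record only half of its adjacencies. A similar saving is possible for distance labels: for edge weights in $\{1,\dots,W\}$, about $\frac n2\log_2(2W+1)$ bits per vertex suffice to recover all distances (\cite{AGHP}). But the labels need not form a metric space, because a label coming from one graph can create a shortcut between two labels coming from another. Winkler asked for small graphs containing all $n$-vertex graphs {\em isometrically}. Esperet, Gavoille and Groenland constructed one with $3^{n+O(\log^2n)}$ vertices (\cite{EGG}). In their construction a vertex may record its distances to all the other vertices, and so the factor $1/2$ in the exponent is lost. Transitivity causes an analogous gap for universal posets (\cite{BGN,BGS}).

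We show that, for metric spaces, the triangle inequality does not affect the exponent. Let $u(n,W)$ be the least cardinality of a metric space containing an isometric copy of every $n$-point metric space whose non-zero distances belong to $\{1,\dots,W\}$. Throughout, $n\geq 3$.

\begin{theoremintro}\label{theo:A}
For every positive integer $W$,
$$(W/2)^{(n-1)/2}\leq u(n,W)\leq 2^{O(n^3)}\,W^{(n-1)/2}.$$
Moreover, the host can be taken to be an unweighted connected graph with at most $2^{O(n^3)}W^{n/2}$ vertices. The implicit constants are absolute.
\end{theoremintro}

Consequently, for fixed $n$, the smallest isometric-universal graph for connected $n$-vertex graphs with weights in $\{1,\dots,W\}$ has order $W^{(n-1)/2}$ (Corollary \ref{coro:weighted}). The two bounds also have asymptotically equal logarithms whenever $\log W/n^2\to\infty$. We stress that this is the large-weight case of the problem in \cite{EGG}. We do not improve the bounds in its original setting $W=1$.

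The next result treats all distances, real and of any size, at once.

\begin{theoremintro}\label{theo:B}
There is a metric space of Assouad dimension $(n-1)/2$ containing an isometric copy of every $n$-point metric space. No space with this property has smaller Assouad or packing dimension.
\end{theoremintro}

The Hausdorff dimension behaves differently. It can be lowered all the way to $0$, at a price which we compute exactly.

\begin{theoremintro}\label{theo:C}
If $U$ contains an isometric copy of every $n$-point metric space of diameter at most $1$, then
$$\dim_HU+(n-1)\dim_PU\geq\frac{n(n-1)}2.$$
For every $h\in[0,(n-1)/2]$, equality is attained by a compact space $U$ with $\dim_HU=h$ and $\dim_PU=\ubd U=n/2-h/(n-1)$.
\end{theoremintro}

The proofs combine two ingredients. The first is that, once the points are ordered, the $i$-th point only needs to record its distances to the $i-1$ earlier ones. This observation comes from the hierarchical distance-vector schemes of \cite{EGG}, of which we use a closed-form version. The average number of recorded distances is then $(n-1)/2$, but the last point still records $n-1$. The second ingredient is the rounding argument behind Gordan's lemma (see \cite{Sch}). Applied to the metric cone, it expands a metric into ``digits'' {\em that are themselves pseudo-metrics}. Each digit can then be embedded using its own ordering, and alternating the orderings evens out the burden. Sharing digits among several points is a classical device in additive problems: for instance, two thin Cantor sets can add up to an interval. What is needed here is a way of doing it that respects the triangle inequality.

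\smallskip

Section \ref{sec:dim} recalls the notions of dimension and contains the lower bounds. The two ingredients are developed in Section \ref{sec:tools}. Theorems \ref{theo:A}, \ref{theo:B} and \ref{theo:C} are proved in Sections \ref{sec:A}, \ref{sec:B} and \ref{sec:C}, respectively, and \S\ref{sub:q} collects some questions.

\smallskip

{\bf Notation.} We write $\N=\{0,1,2,\dots\}$ and $[n]=\{1,\dots,n\}$, and set
$$M=\frac{n(n-1)}2,\qquad s=\frac{n-1}2,\qquad\kappa=M2^M.$$
Pseudo-metrics on $[n]$ are regarded as vectors of $\R^M$. One is {\em integral} if its values are integers, and $d\leq V$ means that all the values of $d$ are at most $V$. Points $x^1,\dots,x^n$ of a metric space {\em realise} $d$ if the distance between $x^i$ and $x^j$ is $d(i,j)$ for all $i,j$. The letter $C$ denotes positive constants depending only on $n$, which may change from line to line.

\section{Notions of dimension and the lower bounds}\label{sec:dim}

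We refer to \cite{Fal,Fra} for background. For a subset $E$ of a metric space, let $\cN(E,r)$ be the least number of sets of diameter at most $r$ that cover $E$.

\begin{definition}
The {\em upper} and {\em lower box dimensions} $\ubd E$ and $\lbd E$ are the upper and lower limits of $\log\cN(E,r)/\log(1/r)$ as $r\to0$. The {\em packing dimension} $\dim_PU$ is the infimum of $\sup_m\ubd E_m$ over all countable covers $\{E_m\}_m$ of $U$.

A metric space $U$ is {\em $\alpha$-homogeneous} if there is $c>0$ such that $\cN(E,r)\leq c(R/r)^\alpha$ whenever $0<r\leq R$, $E\subseteq U$ and $\diam E\leq R$. The {\em Assouad dimension} $\dim_AU$ is the infimum of such $\alpha$.
\end{definition}

The Hausdorff dimension $\dim_H$ is stable under countable unions, and we have the standard inequalities
$$\dim_H\leq\dim_P\leq\dim_A,\qquad\dim_H\leq\lbd,\qquad\dim_P\leq\ubd.$$

Both lower bounds rest on the following remark. Any assignment of values in an interval $[T,2T]$ to the pairs of distinct elements of $[n]$ is a metric.

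\begin{proposition}\label{prop:count}
$u(n,W)\geq(W/2)^s$.
\end{proposition}
\begin{proof}
There are at least $(W/2)^M$ metrics on $[n]$ whose non-zero values are integers in $[W/2,W]$. Distinct metrics are realised by distinct $n$-tuples. Hence $u(n,W)^n\geq(W/2)^M$.
\end{proof}

The proof of the continuous version follows that of Tricot's product inequality (\cite{Tri}).

\begin{proposition}\label{prop:lower}
If $U$ contains every $n$-point metric space of diameter at most $1$, then $\dim_HU+(n-1)\dim_PU\geq M$. In particular, $\dim_AU\geq\dim_PU\geq s$.
\end{proposition}
\begin{proof}
Let $\Phi\colon U^n\to\R^M$ send a tuple to its vector of distances. Its image contains $[1/2,1]^M$. If the inequality fails, we can choose $h>\dim_HU$ and $p>\dim_PU$ with $h+(n-1)p=M$, and cover $U$ by countably many sets $E_m$ with $\ubd E_m<p$. We reach a contradiction by showing that each set
$$Y=\Phi(U\times E_{m_2}\times\dots\times E_{m_n})$$
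is Lebesgue null.

Choose $r_0>0$ so that $\cN(E_{m_j},r)\leq r^{-p}$ for $r\leq r_0$ and $j=2,\dots,n$. Given $\varepsilon>0$, cover $U$ by sets $V_l$ with $\diam V_l\leq r_l$, where $0<r_l\leq r_0$ and $\sum_lr_l^h<\varepsilon$. The map $\Phi$ sends a product of $n$ sets of diameter at most $r$ into a cube of side $2r$. Therefore the outer measure of $Y$ is at most
$$\sum_lr_l^{-(n-1)p}(2r_l)^M=2^M\sum_lr_l^h<2^M\varepsilon.$$
The last assertion follows from $\dim_HU\leq\dim_PU\leq\dim_AU$.
\end{proof}

\section{Collapsed Fr\'echet embeddings and digit expansions of metrics}\label{sec:tools}

For $x,y\in\N^{n-1}\times\{0\}\subseteq\N^n$ and $j\in[n]$, define
$$D_j(x,y)=\max\{\lvert x_1-y_1\rvert,\dots,\lvert x_{j-1}-y_{j-1}\rvert,\ x_j+y_j\},\qquad D(x,y)=\min_{j\in[n]}D_j(x,y).$$
Note that $D(x,y)\leq D_n(x,y)=\lVert x-y\rVert_\infty$. Let $\bar x$ be obtained from $x$ by replacing all the coordinates after the first zero with zeros, and let $\Omega$ be the set of vectors with $x=\bar x$.

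\begin{lemma}\label{lemma:D}
The function $D$ is a pseudo-metric, and $D(x,\bar x)=0$ for every $x$. Its restriction to $\Omega$ is an integer-valued metric.
\end{lemma}
\begin{proof}
Symmetry and $D(x,x)=0$ are clear. Let $j\leq l$. Then $\lvert y_q-z_q\rvert\leq D_l(y,z)$ for every $q\leq j$; when $q=l$, this holds because $\lvert y_l-z_l\rvert\leq y_l+z_l$. Together with
$$x_j+z_j\leq(x_j+y_j)+\lvert y_j-z_j\rvert,$$
this gives $D_j(x,z)\leq D_j(x,y)+D_l(y,z)$. The case $j\geq l$ is symmetric, so $D$ satisfies the triangle inequality.

Finally, $D(x,y)=0$ exactly when $x$ and $y$ agree up to and including a common zero coordinate. This happens exactly when $\bar x=\bar y$.
\end{proof}

For $0\leq\ell\leq n-1$ and $V\in\N$, set
$$\Omega(\ell,V)=\{x\in\Omega\mid\lVert x\rVert_\infty\leq V\text{ and }x_j=0\text{ for }j>\ell\}.$$
These sets increase with $\ell$ and contain $0$. Moreover,
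\begin{equation}\label{eq:size}
\lvert\Omega(\ell,V)\rvert\leq(V+1)^\ell\quad\text{and}\quad\diam\Omega(\ell,V)\leq V.
\end{equation}

\begin{definition}
Let $P=(p_1,\dots,p_m)$ be a list of $m\leq n-1$ distinct elements of $[n]$. The {\em load} $\ell_P(i)$ of $i\in[n]$ is $j-1$ if $i=p_j$, and $m$ if $i$ does not occur in $P$. For an integral pseudo-metric $\delta$ on $[n]$, put
$$v(i)=(\delta(i,p_1),\dots,\delta(i,p_m),0,\dots,0)\in\N^n.$$
We say that $P$ {\em resolves} $\delta$ if $\lVert v(i)-v(k)\rVert_\infty=\delta(i,k)$ for all $i,k\in[n]$.
\end{definition}

The last equality is automatic if $i$ or $k$ occurs in $P$. Thus a list of length $n-1$ resolves every $\delta$.

\begin{lemma}\label{lemma:collapse}
If $P$ resolves an integral pseudo-metric $\delta\leq V$, then the points $\overline{v(i)}$ realise $\delta$ in $(\Omega,D)$, and $\overline{v(i)}\in\Omega(\ell_P(i),V)$. If $\delta=0$, all these points are $0$.
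\end{lemma}
\begin{proof}
For $j\leq m$ we have $D_j(v(i),v(k))\geq\delta(i,p_j)+\delta(k,p_j)\geq\delta(i,k)$. For $m<j\leq n$ we have $D_j(v(i),v(k))=\lVert v(i)-v(k)\rVert_\infty=\delta(i,k)$. Hence $D(v(i),v(k))=\delta(i,k)$, and Lemma \ref{lemma:D} gives the first claim. The second holds because the coordinate of $v(i)$ in position $\ell_P(i)+1$ vanishes. The third is clear.
\end{proof}

Call a pseudo-metric $d$ on $[n]$ {\em aligned} if $d(1,3)=d(1,2)+d(2,3)$.

\begin{example}\label{ex:lists}
We will use the following lists.
$$\begin{array}{l|c|c}
\text{list}&\text{load of }1&\text{load of }i\geq2\\\hline
P_\uparrow=(1,2,\dots,n-1)&0&i-1\\
P_\downarrow=(n,n-1,\dots,2)&n-1&n-i\\
P_\circ=(2,3,\dots,n)&n-1&i-2\\
P_*=(n,n-1,\dots,3)&n-2&n-i
\end{array}$$
The first three resolve every $\delta$. The list $P_*$ resolves every aligned $\delta$, since the only pair left to check is $\{1,2\}$, and $\delta(1,2)=\delta(1,3)-\delta(2,3)$.
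\end{example}

We turn to the second ingredient. Rounding each distance separately would destroy the triangle inequality, so we round in the coordinates given by the extreme rays of the metric cone.

\begin{lemma}\label{lemma:round}
Let $d$ be a pseudo-metric on $[n]$ and $\sigma>0$. Then $d=\sigma\delta+d'$, where $\delta$ is an integral pseudo-metric and $d'$ is a pseudo-metric with $d'\leq\kappa\sigma$. If $d$ is aligned, so are $\delta$ and $d'$.
\end{lemma}
\begin{proof}
Since $n\geq3$, the inequalities
\begin{equation}\label{eq:defect}
d(i,j)+d(j,k)-d(i,k)\geq0\qquad(i,j,k\text{ distinct})
\end{equation}
imply that all values of $d$ are non-negative. They therefore define the pointed polyhedral cone of pseudo-metrics in $\R^M$.

An extreme ray of this cone lies on a line cut out by $M-1$ linearly independent equalities in \eqref{eq:defect}. By Cramer's rule, it is generated by an integer vector whose entries are, up to sign, minors of the corresponding matrix. The rows of that matrix have Euclidean norm $\sqrt3$, so Hadamard's inequality bounds these entries by $2^M$.

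By Carath\'eodory's theorem, $d=\sum_{l=1}^Mt_lg_l$, where $t_l\geq0$ and the $g_l$ are such generators. Set
$$\delta=\sum_l\lfloor t_l/\sigma\rfloor g_l,\qquad d'=\sum_l\big(t_l-\sigma\lfloor t_l/\sigma\rfloor\big)g_l.$$
Both belong to the cone, $\delta$ is integral, and $d'\leq\sigma M2^M$. Finally, the left-hand side of \eqref{eq:defect} is linear and non-negative on the cone. If it vanishes for $d$, it vanishes for both summands.
\end{proof}

\begin{corollary}\label{coro:digits}
Let $\sigma_0\geq\sigma_1\geq\cdots$ be positive numbers tending to $0$, and let $d\leq\kappa\sigma_0$ be a pseudo-metric on $[n]$. There are integral pseudo-metrics $\delta_q\leq\kappa\sigma_{q-1}/\sigma_q$, for $q\geq1$, such that $d-\sum_{q\leq Q}\sigma_q\delta_q$ is a pseudo-metric bounded by $\kappa\sigma_Q$ for every $Q$. In particular,
$$d=\sum_{q\geq1}\sigma_q\delta_q.$$
If $d$ is aligned, so is every $\delta_q$.
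\end{corollary}
\begin{proof}
Apply Lemma \ref{lemma:round} with $\sigma=\sigma_q$ to the remainder left by the previous step. That remainder is at most $\kappa\sigma_{q-1}$ and dominates $\sigma_q\delta_q$.
\end{proof}

\section{The smallest host for bounded integer distances}\label{sec:A}

For Theorem \ref{theo:A}, two digits and two opposite orderings are enough. Put $b=\lceil\sqrt W\rceil$.

\begin{proposition}\label{prop:upper}
$u(n,W)\leq n(\kappa b+1)^{n-1}$.
\end{proposition}
\begin{proof}
Consider the set
$$U=\bigcup_{i=1}^n\Omega(i-1,b)\times\Omega(n-i,\kappa b)$$
with the metric $bD(x,x')+D(y,y')$ between $(x,y)$ and $(x',y')$. By \eqref{eq:size}, it has at most $n(\kappa b+1)^{n-1}$ points.

Let $d\leq W$ be an integral metric on $[n]$. By Lemma \ref{lemma:round}, $d=b\delta+\delta'$, where $\delta\leq W/b\leq b$ and $\delta'\leq\kappa b$ are pseudo-metrics. Both are integral, the second because $d$ and $b\delta$ are. Apply Lemma \ref{lemma:collapse} to $\delta$ with the list $P_\uparrow$, and to $\delta'$ with the list $P_\downarrow$. We obtain points $x^i\in\Omega(i-1,b)$ realising $\delta$ and points $y^i\in\Omega(n-i,\kappa b)$ realising $\delta'$. The points $(x^i,y^i)$ belong to $U$ and realise $d$.
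\end{proof}

To obtain an unweighted graph, we have to add the geodesics without enlarging $U$ too much. Let $G(\ell,V)$ be the graph on $\Omega(\ell,V)$ whose edges are the pairs $\{\bar x,\bar y\}$ with
$$x,y\in\{0,\dots,V\}^\ell\times\{0\}^{n-\ell},\qquad\lVert x-y\rVert_\infty=1,\qquad\bar x\neq\bar y.$$
These graphs are connected and increase with $\ell$, and $G(\ell,V)$ has at most $3^\ell(V+1)^\ell$ edges. Each edge joins points at $D$-distance $1$, so the graph distance is at least $D$.

\begin{lemma}\label{lemma:path}
In the setting of Lemma \ref{lemma:collapse}, suppose that $\ell\geq\max\{\ell_P(i),\ell_P(k)\}$. Then $\overline{v(i)}$ and $\overline{v(k)}$ are joined in $G(\ell,V)$ by a path of length at most $\delta(i,k)$.
\end{lemma}
\begin{proof}
Both $v(i)$ and $v(k)$ have a zero among their first $\ell+1$ coordinates. Hence, replacing the coordinates after the $\ell$-th with zeros does not change $\overline{v(i)}$ or $\overline{v(k)}$. The truncated vectors are at $\ell_\infty$-distance at most $\delta(i,k)$. Join them in $\{0,\dots,V\}^\ell\times\{0\}^{n-\ell}$ by at most $\delta(i,k)$ steps of $\ell_\infty$-length $1$, and apply $x\mapsto\bar x$.
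\end{proof}

\begin{proposition}\label{prop:graph}
There is an unweighted connected graph with at most $nb3^n(\kappa b+1)^{n-1}$ vertices in which every integral metric $d\leq W$ on $[n]$ is realised.
\end{proposition}
\begin{proof}
Subdivide each edge of $G(n-1,b)$ into a path of length $b$, and denote by $G'(\ell)$ the resulting subdivision of the subgraph $G(\ell,b)$. Using Cartesian products of graphs, set
$$H_i=G'(i-1)\mathbin\square G(n-i,\kappa b),\qquad H=\bigcup_{i=1}^nH_i.$$
Each $H_i$ is connected and contains $(0,0)$. The graph $G'(i-1)$ has at most $b3^i(b+1)^{i-1}$ vertices, which gives the stated bound.

Take the points $(x^i,y^i)$ from the proof of Proposition \ref{prop:upper}, and let $i<k$. Since $H$ is a subgraph of $G'(n-1)\mathbin\square G(n-1,\kappa b)$, the distance in $H$ from $(x^i,y^i)$ to $(x^k,y^k)$ is at least
$$bD(x^i,x^k)+D(y^i,y^k)=d(i,k).$$
Conversely, Lemma \ref{lemma:path} gives a path in $H_i$ from $(x^i,y^i)$ to $(x^i,y^k)$ of length at most $\delta'(i,k)$. It also gives a path in $H_k$ from $(x^i,y^k)$ to $(x^k,y^k)$ of length at most $b\delta(i,k)$. Their concatenation has length at most $d(i,k)$.
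\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:A}]
Combine Propositions \ref{prop:count}, \ref{prop:upper} and \ref{prop:graph} with the estimates $b\leq2\sqrt W$ and $\kappa=2^{O(n^2)}$.
\end{proof}

\begin{corollary}\label{coro:weighted}
Fix $n$. Consider graphs with edge weights in $\{1,\dots,W\}$ into which every connected $n$-vertex graph with such weights has a distance-preserving map. The least number of vertices of such a graph is $\Theta(W^{(n-1)/2})$.
\end{corollary}
\begin{proof}
The lower bound follows from the proof of Proposition \ref{prop:count}, applied to weighted complete graphs. For the upper bound, take the space $U$ of Proposition \ref{prop:upper} with $(n-1)W$ in place of $W$. Its distances are integers. Join two points at distance at most $W$ by an edge whose weight is their distance. The resulting path distance is at least the distance in $U$. On the copy of a given graph the two agree, because each edge of a shortest path has weight equal to the distance between its ends, and so it is present in the host.
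\end{proof}

\section{A universal space of Assouad dimension $(n-1)/2$}\label{sec:B}

Each digit in Corollary \ref{coro:digits} carries an overhead depending on $\kappa$. With a constant base, alternating $P_\uparrow$ and $P_\downarrow$ therefore only gives Assouad dimension $s+\varepsilon$. To remove the $\varepsilon$, we split a metric into two parts. The first is aligned, and fits in a space of dimension strictly less than $s$. The second is almost equilateral, and can be stored with no overhead.

\begin{lemma}\label{lemma:aligned}
There are an integer $b\geq2$, a number $0<s'<s$, an $s'$-homogeneous metric space $A$, and subsets $A^{(m)}\subseteq A$ for $m\in\Z$, with the following properties.
\begin{enumerate}
\item[(a)] Distinct points of $A^{(m)}$ are at distance at least $b^m$.
\item[(b)] Every aligned pseudo-metric $e$ is realised in $A$.
\item[(c)] For every aligned $e$ and $m\in\Z$, there is a pseudo-metric $e'$ realised in $A^{(m)}$ with $0\leq e-e'\leq\kappa b^m$.
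\end{enumerate}
\end{lemma}
\begin{proof}
Let $(P_q)_{q\in\Z}$ be a sequence of lists with period $L=2n+2$. Each period consists of $n$ copies of $P_\uparrow$, $n$ copies of $P_*$, one copy of $P_\circ$ and one of $P_\downarrow$. By Example \ref{ex:lists}, the total load over a period is
\begin{align*}
n(n-2)+2(n-1)&=n^2-2&&\text{for }i=1,\\
n(i-1)+n(n-i)+(i-2)+(n-i)&=n^2-2&&\text{for }i\geq2.
\end{align*}
Choose $b\geq 2$ so large that $(\kappa b+1)^{n^2-2}\leq b^{n^2-3/2}$, and put
$$s'=\frac{n^2-3/2}{L}<\frac{n^2-1}{L}=s.$$

Let $A_i$ be the set of sequences $x=(x_q)_{q\in\Z}$ such that $x_q\in\Omega(\ell_{P_q}(i),\kappa b)$ for every $q$, and $x_q=0$ for all sufficiently large $q$. Equip $A=A_1\cup\dots\cup A_n$ with the metric
$$d_A(x,y)=\sum_{q\in\Z}b^qD(x_q,y_q).$$
Let $A^{(m)}$ consist of the sequences with $x_q=0$ for $q<m$. Property (a) holds because $D$ is integer-valued.

To prove homogeneity, let $E\subseteq A$ have diameter at most $R$, and let $0<r\leq R$. Choose integers $Q$ and $m$ with
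$$b^Q\leq R<b^{Q+1}\quad\text{and}\quad2\kappa b^m\leq r<2\kappa b^{m+1}.$$
The coordinates with $q>Q$ are constant on $E$. By \eqref{eq:size}, two sequences that agree for all $q\geq m$ are at distance at most $\sum_{q<m}\kappa b^{q+1}\leq2\kappa b^m\leq r$. Hence
$$\cN(E\cap A_i,r)\leq\prod_{q=m}^Q(\kappa b+1)^{\ell_{P_q}(i)}\leq b^{s'(Q-m+1+L)}\leq C(R/r)^{s'}.$$
Summing over $i$ shows that $A$ is $s'$-homogeneous.

Now let $e$ be aligned and $m\in\Z$. Choose $Q>m$ with $e\leq\kappa b^Q$, and apply Corollary \ref{coro:digits} with the scales $b^Q,b^{Q-1},\dots$. We get $e=\sum_{q\in\Z}b^q\delta_q$, where the $\delta_q\leq\kappa b$ are aligned integral pseudo-metrics and $\delta_q=0$ for $q\geq Q$. Each $P_q$ resolves $\delta_q$, so Lemma \ref{lemma:collapse} provides sequences $x^i\in A_i$ realising $e$. This proves (b). Replacing their coordinates with $q<m$ by $0$ gives points of $A^{(m)}$ realising $e'=\sum_{q\geq m}b^q\delta_q$. By the same corollary, $0\leq e-e'\leq\kappa b^m$, which proves (c).
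\end{proof}

The next lemma is a continuous form of Moon's construction (\cite{Moo}).

\begin{lemma}\label{lemma:equilateral}
There is an $s$-homogeneous metric space $Z$ of diameter at most $2$ in which every metric on $[n]$ with non-zero values in $[1,2]$ is realised.
\end{lemma}
\begin{proof}
Let $F=\{\sum_{q\geq1}\varepsilon_q4^{-q}\mid\varepsilon_q\in\{0,1\}\}$. This self-similar Cantor set is $\frac12$-homogeneous, and expansions in base $4$ show that $F+2F=[0,1]$. Let $Z$ be the set of pairs $(i,a)$, where $i\in[n]$ and $a=(a_j)_{j\neq i}$ satisfies $a_j\in F$ for $j<i$ and $a_j\in2F$ for $j>i$. Define
$$d_Z((i,a),(j,a'))=\begin{cases}\lVert a-a'\rVert_\infty&\text{if }i=j,\\1+a_j+a'_i&\text{if }i\neq j.\end{cases}$$
The first expression lies in $[0,1]$ and the second in $[1,2]$. The triangle inequality is thus clear for three points whose indices are all equal or all distinct. For $z=(i,a)$, $z'=(i,a')$ and a point $w$ with index $j\neq i$, we have
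$$\lvert d_Z(z,w)-d_Z(z',w)\rvert=\lvert a_j-a'_j\rvert\leq d_Z(z,z')\leq1,$$
which gives the remaining cases.

The space $Z$ is a union of $n$ products, each of $n-1$ Cantor sets with the supremum metric. It is therefore $s$-homogeneous. Given a metric $g$ with non-zero values in $[1,2]$, write $g(i,j)-1=a^i_j+a^j_i$ for $j<i$, with $a^i_j\in F$ and $a^j_i\in2F$. The points $(i,a^i)$ realise $g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:B}]
In view of Proposition \ref{prop:lower}, it suffices to construct an $s$-homogeneous space in which every metric on $[n]$ is realised, up to renumbering the points.

Let $T$ range over the integer powers of $3/2$, and let $Z_T$ be a copy of $Z$ with the metric multiplied by $T$. On $B=\{o\}\sqcup\bigsqcup_TZ_T$, declare the points of $Z_T$ to be at distance $T$ from $o$, and at distance $T+T'$ from the points of $Z_{T'}$ for $T'\neq T$. This is a metric because $\diam Z_T\leq2T$. Let $m(T)$ be the largest integer with $\kappa b^{m(T)}\leq T/2$, so that $b^{m(T)}>T/(2\kappa b)$. Define
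$$U=(A\times\{o\})\cup\bigcup_TU_T\subseteq A\times B,\qquad U_T=A^{(m(T))}\times Z_T,$$
with the sum of the two metrics.

\smallskip

{\em Universality.} Let $d$ be a metric on $[n]$, and let $t\geq0$ be the least value of the left-hand side of \eqref{eq:defect}. Renumber the points so that it is attained at $(i,j,k)=(1,2,3)$. Subtract $t$ from every non-zero value of $d$. The result $e$ still satisfies \eqref{eq:defect}, so it is a pseudo-metric, and it is aligned.

If $t=0$, then $d=e$ is realised in $A\times\{o\}$. Otherwise, choose $T$ with $T\leq t<3T/2$, and take $e'$ as in Lemma \ref{lemma:aligned}(c) with $m=m(T)$. For $i\neq j$,
$$d(i,j)-e'(i,j)=t+(e-e')(i,j)\in[T,2T].$$
Thus $d-e'$ is realised in $Z_T$, while $e'$ is realised in $A^{(m(T))}$. Consequently, $d$ is realised in $U_T$.

\smallskip

{\em Homogeneity.} Let $E\subseteq U$ have diameter at most $R$, and let $0<r\leq R$. We distinguish three ranges of $T$.

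First, consider the points of $E$ lying in $A\times\{o\}$ or in some $U_T$ with $T\leq r/4$. Their second coordinates are within $r/2$ of each other. Their first coordinates can be covered by $C(R/r)^{s'}$ sets of diameter at most $r/2$. Hence these points contribute at most $C(R/r)^s$ to $\cN(E,r)$.

Second, let $r/4<T\leq R$. The first coordinates of the points of $E\cap U_T$ form a $b^{m(T)}$-separated subset of $A$ of diameter at most $R$, so there are at most $C(R/T)^{s'}$ of them. Also, $\cN(Z_T,r)\leq C(T/r)^s$. Since $s'<s$ and $T$ runs through a geometric progression, the total contribution is at most
$$C\sum_{T\leq R}(R/T)^{s'}(T/r)^s=C(R/r)^s\sum_{T\leq R}(T/R)^{s-s'}\leq C(R/r)^s.$$

Third, suppose that $E$ meets $U_T$ for some $T>R$. Every point outside $U_T$ is at distance at least $T$ from it, so $E\subseteq U_T$. The first coordinates of the points of $E$ are $R/(2\kappa b)$-separated, and so they take at most $C$ values. The space $Z_T$ is $s$-homogeneous with the same constant as $Z$. Again $\cN(E,r)\leq C(R/r)^s$.
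\end{proof}

\section{The trade-off between Hausdorff and packing dimension}\label{sec:C}

So far we have shared the loads evenly at all scales. To lower the Hausdorff dimension, we instead let the $n$ points take turns in carrying a light load, each over a very long range of scales.

For $j\in[n]$, let $P_j^+$ be the list that starts with $j$ and continues with the other elements in increasing order, the last one being omitted. Define $P_j^-$ in the same way using the decreasing order. Both lists have length $n-1$, and
\begin{equation}\label{eq:loads}
\ell_{P_j^+}(i)+\ell_{P_j^-}(i)=\begin{cases}0&\text{if }i=j,\\n&\text{if }i\neq j.\end{cases}
\end{equation}

\begin{proof}[Proof of Theorem \ref{theo:C}]
The inequality is Proposition \ref{prop:lower}. Fix $h\in[0,s]$, and put
$$\theta=h/s,\qquad p=\frac{n-\theta}2=\frac n2-\frac h{n-1}.$$
Then $h\leq p$ and $h+(n-1)p=M$. It is enough to construct a compact host $U$ with $\dim_HU\leq h$ and $\ubd U\leq p$, since Proposition \ref{prop:lower} then forces all the claimed equalities.

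We arrange the digits in groups of four. For $k\geq1$, let $a_k=\lfloor\theta k\rfloor$. Define $j_k\in[n]$ by $j_k\equiv m\pmod n$, where $m\geq1$ satisfies $m!\leq k<(m+1)!$. To the indices $q=4k-3,\dots,4k$ we assign, in this order, the bases $b_q$ and the lists $P_q$
$$2^{a_k},\ 2^{a_k},\ 2^{k-a_k},\ 2^{k-a_k}\qquad\text{and}\qquad P_\uparrow,\ P_\downarrow,\ P_{j_k}^+,\ P_{j_k}^-.$$
Put $\sigma_0=1$ and $\sigma_q=\sigma_{q-1}/b_q$, so that $\varepsilon_K:=\sigma_{4K}=4^{-(1+\dots+K)}$. Define
$$U_i=\prod_{q\geq1}\Omega(\ell_{P_q}(i),\kappa b_q),\qquad U=\bigcup_{i=1}^nU_i,\qquad d_U(x,y)=\sum_{q\geq1}\sigma_qD(x_q,y_q).$$
Two points that agree in the first $K$ groups are at distance at most
$$\sum_{q>4K}\kappa\sigma_{q-1}\leq4\kappa\sum_{k\geq K}\varepsilon_k\leq8\kappa\varepsilon_K.$$
In particular, $d_U$ induces the product topology on each $U_i$, and $U$ is compact. By Corollary \ref{coro:digits} and Lemma \ref{lemma:collapse}, every metric $d\leq1$ on $[n]$ is realised in $U$.

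By \eqref{eq:size}, Example \ref{ex:lists} and \eqref{eq:loads}, the number of possibilities for the $k$-th group of a point of $U_i$ is at most
\begin{align*}
C2^{(n-1)a_k}&\leq C4^{kh}&&\text{if }i=j_k,\\
C2^{(n-1)a_k+n(k-a_k)}&\leq C4^{kp}&&\text{if }i\neq j_k.
\end{align*}
As $h\leq p$, it follows that $\cN(U_i,8\kappa\varepsilon_K)\leq C^K\varepsilon_K^{-p}$ for every $K$. Since $K=o(\log(1/\varepsilon_K))$ and $\log\varepsilon_{K+1}/\log\varepsilon_K\to1$, we obtain $\ubd U\leq p$.

Finally, fix $i$, and take $m\equiv i\pmod n$ and $K=(m+1)!-1$. Then $j_k=i$ for $m!\leq k\leq K$, and therefore
$$\cN(U_i,8\kappa\varepsilon_K)\leq C^K\varepsilon_{m!-1}^{-p}\,\varepsilon_K^{-h}.$$
As $m\to\infty$, we have $\log\varepsilon_{m!-1}/\log\varepsilon_K\to0$. Hence $\dim_HU_i\leq\lbd U_i\leq h$ for every $i$, and so $\dim_HU\leq h$.
\end{proof}

\subsection{Questions about small weights and regular hosts}\label{sub:q}

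The factor $2^{O(n^3)}$ in Theorem \ref{theo:A} comes from the bound on the extreme rays in Lemma \ref{lemma:round}. It makes our construction useless for small weights, and in particular for the unweighted problem of \cite{EGG}. An intermediate step towards that problem is the following.

\begin{question}
Is $\log u(n,W)=(1+o(1))\frac n2\log W$ as $n\to\infty$, when $W$ is a fixed power of $n$?
\end{question}

For unweighted hosts, Theorem \ref{theo:A} leaves a gap of $1/2$ in the exponent, caused by the subdivided edges.

\begin{question}
For fixed $n$, is there an unweighted graph with $W^{(n-1)/2+o(1)}$ vertices that contains all $n$-point metric spaces with integer distances at most $W$?
\end{question}

Finally, the spaces in Theorems \ref{theo:B} and \ref{theo:C} are fractal, since they alternate between orderings from one scale to the next. We do not know whether this can be avoided.

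\begin{question}
Is there a finite polyhedral complex of dimension $n/2+o(n)$, with a piecewise linear metric, that contains all $n$-point metric spaces of diameter at most $1$?
\end{question}

\end{document}
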